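\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newcommand\CC{\mathbb C}
\newcommand\ZZ{\mathbb Z}
\newcommand\NN{\mathbb N}
\newcommand\kk{\mathbf k}
\newcommand\mm{\mathbf m}
\newcommand\ttt{\mathbf t}
\newcommand\zz{\mathbf z}
\newcommand\SU{\mathrm{SU}}
\newcommand\U{\mathrm{U}}
\newcommand\cA{\mathcal A}
\newcommand\cD{\mathcal D}
\newcommand\cE{\mathcal E}
\newcommand\cM{\mathcal M}
\newcommand\hPi{\widehat\Pi}
\newcommand\ord{\operatorname{ord}}
\newcommand\diag{\operatorname{diag}}
\newcommand\tr{\operatorname{tr}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\title[Multi-step spherical functions]{Multi-step spherical functions of the pair $(\SU(n+1),\U(n))$ and their algebras of differential operators}
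\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We describe the irreducible spherical functions of $(G,K)=(\SU(n+1),\U(n))$ of an arbitrary $K$-type. If its highest weight has $p$ steps, we give an explicit matrix polynomial $\Psi$ which turns the spherical functions into polynomial eigenfunctions of an explicit matrix hypergeometric operator. This operator is one of $p+1$ commuting operators of order two, all obtained from a single factorization. The construction yields matrix Jacobi weights $W$ with $p+2$ real parameters. For every $p$, every size and all admissible values of the parameters we determine the full algebra $\cD(W)$ of differential operators having the orthogonal polynomials as eigenfunctions, and we count its elements of each order. The algebra is commutative exactly when $p\le1$. Special cases of sizes three and four confirm predictions of Gr\"unbaum and de la Iglesia.
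\end{abstract}

\maketitle

\section{Spherical functions}

\noindent Let $G=\SU(n+1)$ and $K=\mathrm S(\U(n)\times\U(1))\simeq\U(n)$, with $n\ge2$. We write $|v|$ for the sum of the entries of a tuple $v$. Fix a $K$-type, that is, a highest weight $\kk=(k_1,\dots,k_n)$. If $\mm\in\ZZ^{n+1}$ satisfies
\begin{equation}\label{interlace}
m_1\ge k_1\ge m_2\ge\dots\ge k_n\ge m_{n+1},\qquad |\mm|=|\kk|,
\end{equation}
then $V_\kk$ occurs once in the $\U(n+1)$-module $V_\mm$. Compressing the action of $G$ to $V_\kk$ gives a function $\Phi^{\mm,\kk}:G\to\operatorname{End}(V_\kk)$. Each irreducible spherical function of type $\kk$ is equivalent to exactly one of these; see \cite[Section 1]{PT}.

Suppose that $\kk$ consists of $p+1$ blocks of equal entries, of lengths $g_0,\dots,g_p$. We then say that $\kk$ has $p$ \emph{steps}. Put $n_j=g_0+\dots+g_{j-1}$, so that $n_0=0$, and
$$\ell_j=k_{n_j}-k_{n_j+1}\ge1\quad(1\le j\le p),\qquad \ell=\ell_1+\dots+\ell_p,\qquad m=k_n.$$
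The $\U(n-1)$-types of $V_\kk$ are indexed by the box
$$\Pi=\{s\in\ZZ^p:0\le s_j\le\ell_j\}.$$
The type $\ttt(s)$ is obtained from $(k_2,\dots,k_n)$ by adding $s_j$ to its entry in position $n_j$, for each $j$. The solutions of \eqref{interlace} are $\mm(w,r)=(k_1+w,\ttt(r),-w-|r|)$, where $(w,r)$ runs over
$$S=\{(w,r)\in\NN_0\times\Pi: m+w+|r|\ge0\}.$$
Let $a(\theta)\in G$ act as $\left(\begin{smallmatrix}\cos\theta&\sin\theta\\-\sin\theta&\cos\theta\end{smallmatrix}\right)$ on the last two coordinates and trivially on the others. Then $\Phi^{\mm,\kk}(a(\theta))$ is a scalar on each $V_{\ttt(s)}$. By the polar decomposition of $G$ these scalars determine $\Phi^{\mm,\kk}$.

Gr\"unbaum, Pacharoni and Tirao \cite{GPT1} treated $n=2$. Pacharoni and Tirao \cite{PT} treated $p=1$ for all $n$, by reducing the problem to a matrix hypergeometric equation. The same reduction was known for $p=2$, $\ell_1=\ell_2=1$; see \cite{GPT2,PT2}. For an arbitrary $K$-type, Heckman and van Pruijssen \cite{HvP} proved that the spherical functions give rise to matrix orthogonal polynomials. Van Pruijssen and Rom\'an \cite{vPR} showed that these satisfy a hypergeometric equation, whose coefficients can be computed case by case from the spherical functions of degree zero. In \cite{vPR2} they ask for generators of the algebra of operators having the spherical functions as eigenfunctions, and whether this whole algebra can be deformed.

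In Sections \ref{sec:op}--\ref{sec:mop} we carry out the reduction in closed form for all $K$-types, with $g_0,\dots,g_p$ and $m$ replaced by real parameters. The resulting extension of the main theorem of \cite{PT} consists of Theorems \ref{thm:sph} and \ref{thm:orth}. In Section \ref{sec:alg} we determine all differential operators which have the matrix polynomials as eigenfunctions (Theorems \ref{thm:alg} and \ref{thm:order}). No genericity assumption is made. As far as we know, this was open already for $p=1$, $\ell=2$.

\section{The differential operators $D(z)$}\label{sec:op}

\subsection{The parameters}
Except when we speak of spherical functions, the data are integers $\ell_1,\dots,\ell_p\ge1$, real numbers $g_0,\dots,g_p>0$, and a real number $\alpha$ which takes the place of $m$. We put $n=g_0+\dots+g_p$, $\sigma=\alpha+n+\ell$ and
$$c_0=0,\qquad c_j=c_{j-1}-g_{j-1}-\ell_j,\qquad b_j=c_j+\ell_j+1\qquad(1\le j\le p),$$
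$$b_0=c_p+1-g_p=1-n-\ell,\qquad \gamma(z)=\prod_{j=0}^p(z-c_j),\qquad \beta(z)=\prod_{j=0}^p(z-b_j).$$
The sets $\Sigma_0=\NN_0$ and $\Sigma_j=\{c_j,c_j+1,\dots,c_j+\ell_j\}$, $1\le j\le p$, will be called \emph{strings}. Each $\Sigma_j$ lies strictly to the left of $\Sigma_{j-1}$. A point of $\Sigma_j\setminus\{c_j\}$ is not a zero of $\beta$ or of $\gamma$, and each of these polynomials has exactly $j$ zeros to its right. Hence
\begin{equation}\label{pos}
\beta(z)\gamma(z)>0\qquad\text{for } z\in\Sigma_j\setminus\{c_j\},\quad 0\le j\le p.
\end{equation}

Let $\hPi=\NN_0\times\Pi$, with elements $d=(d_0,\dots,d_p)$. We identify $\Pi$ with the subset $d_0=0$, and denote the unit vectors by $e_i$. For $s\in\Pi$ and $d\in\hPi$ we always write
$$x_j=c_j+s_j,\quad A_s(z)=\prod_{j=1}^p(z-x_j),\qquad y_i=c_i+d_i,\quad Y_d(z)=\prod_{i=0}^p(z-y_i).$$
Both polynomials have simple roots, and the associated Lagrange polynomials are
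$$A_{s,j}(z)=\frac{A_s(z)}{(z-x_j)A_s'(x_j)},\qquad Y_{d,i}(z)=\frac{Y_d(z)}{(z-y_i)Y_d'(y_i)}.$$
We let $A(z)$ be the diagonal matrix $\diag(A_s(z))_{s\in\Pi}$, acting on $\CC^\Pi$. The standard basis of $\CC^\Pi$ is denoted by $(v_s)$. For a polynomial $f$ and $d\in\NN_0^{p+1}$ we put
$$[f]_d=\prod_{i=0}^p\ \prod_{k=0}^{d_i-1}f(c_i+k),\qquad f^+(z)=f(z+1).$$
Thus $[f]_{d+e_i}=f(y_i)[f]_d$. If $f$ has a zero in each of $\Sigma_1,\dots,\Sigma_p$, then $[f]_d=0$ for $d\notin\hPi$.

\subsection{The function $\Psi$}
For $d\in\NN_0^{p+1}$ we define a $\CC^\Pi$-valued monomial $\Psi_d$ by
$$\Psi_d(u)_s=u^{|d|}[A_s]_d=u^{|d|}\prod_{i=0}^p\prod_{j=1}^p(c_i-x_j)_{d_i},$$
where $(a)_k=a(a+1)\cdots(a+k-1)$. It vanishes if $d\notin\hPi$. Let $\Psi(u)$ be the square matrix with columns $\Psi_d(u)$, $d\in\Pi$. For $p=1$ its entries are $(-1)^dd!\binom sd u^d$. Up to the normalization of the columns, this is the function used in \cite{PT}.

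\begin{lem}\label{lem:basis}
The matrix $\Psi(u)$ is invertible for $u\ne0$. For $d\in\Pi$ we have
\begin{equation}\label{uA}
uA(z)\Psi_d=uA_d(z)\Psi_d+\sum_{i=1}^pA_{d,i}(z)\Psi_{d+e_i}.
\end{equation}
Moreover $\Psi^{-1}\Psi_{(k,d)}$ is a polynomial of degree $k$, whose leading coefficient is a nonzero multiple of $v_d$.
\end{lem}

\begin{proof}
The entry $\Psi_d(u)_s$ contains the factors $(-s_j)_{d_j}$. Its other Pochhammer factors are nonzero, because the strings are disjoint. So $\Psi(u)$ is triangular with nonzero diagonal. Equation \eqref{uA} is the interpolation formula $A_s(z)=A_d(z)+\sum_iA_{d,i}(z)A_s(y_i)$. It shows that $\Psi^{-1}uA(z)\Psi$ equals $uA(z)$ plus a matrix independent of $u$. The last assertion follows, since $\Psi_{(k,d)}=uA(k-1)\cdots uA(0)\Psi_d$ and $A_d$ has no zero in $\Sigma_0$.
\end{proof}

It follows that $(\Psi_d)_{d\in\hPi}$ is a basis of $\cM=\Psi\,\CC^\Pi[u]$. Likewise $\widehat\cM=\Psi\,\CC^\Pi[[u]]$ is the space of all formal sums $\sum_df_d\Psi_d$. We call a differential operator $D$ \emph{regular} if $\Psi^{-1}D\Psi$ has polynomial coefficients. By applying $\Psi^{-1}D\Psi$ to $v_d,uv_d,u^2v_d,\dots$ one sees that this is equivalent to $D\cM\subset\cM$. For instance $\vartheta=u\frac d{du}$ and $uA(z)$ are regular.

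\subsection{A factorization}
We introduce three first order operators on $\CC^\Pi$-valued functions $h$ of $u$, depending polynomially on a parameter $z$:
\begin{align*}
(B(z)h)_s&=\big(\gamma(z)-A_s(z)\vartheta\big)h_s+\sum_{j=1}^pA_{s,j}(z)\gamma(x_j)(h_{s-e_j}-h_s),\\
(\widetilde B(z)h)_s&=\big(\beta(z)+A_s(z-1)\vartheta\big)h_s+\sum_{j=1}^pA_{s,j}(z-1)\beta(x_j+1)(h_{s+e_j}-h_s),\\
R^\alpha(z)&=\widetilde B(z)-uA(z-1)(z+\sigma+\vartheta).
\end{align*}
Whenever an index $s\pm e_j$ leaves $\Pi$, its coefficient is zero. In the same way, a term $\Psi_{d-e_i}$ with $d_i=0$ will always carry the factor $\gamma(y_i)=0$.

The next lemma is modelled on the quantum determinant of the Yangian of $\mathfrak{gl}_2$, written in a Gelfand--Tsetlin basis (see \cite{M2}). Its proof uses nothing from that theory.

\begin{lem}\label{lem:det}
For every $d\in\hPi$,
\begin{gather}
B(z)\Psi_d=Y_d(z)\Psi_d,\label{B}\\
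Y_d(z)\widetilde B(z)\Psi_d+uA(z-1)\sum_{i=0}^pY_{d,i}(z)\beta(y_i)\gamma(y_i)\Psi_{d-e_i}=\beta(z)\gamma(z)\Psi_d.\label{qdet}
\end{gather}
The operators $B(z)$, $\widetilde B(z)$ and $R^\alpha(z)$ are regular.
\end{lem}

\begin{proof}
The $s$-components of both identities are rational in $x_1,\dots,x_p$, with poles only where $x_j=x_k$. We may therefore treat the $x_j$ as indeterminates. We shall use
\begin{equation}\label{shift}
\gamma(x)\prod_{i=0}^p(c_i-x+1)_{d_i}=Y_d(x)\prod_{i=0}^p(c_i-x)_{d_i}.
\end{equation}
For $h=\Psi_d$ this gives
$$\frac{h_{s-e_j}}{h_s}=\frac{Y_d(x_j)}{\gamma(x_j)},\qquad \frac{h_{s+e_j}}{h_s}=\frac{\gamma(x_j+1)}{Y_d(x_j+1)}.$$
The polynomial $Y_d-\gamma+|d|A_s$ has degree less than $p$. Interpolating it at $x_1,\dots,x_p$ we obtain \eqref{B}.

If $d_i>0$, then $u(\Psi_{d-e_i})_s=h_s/A_s(y_i-1)$. After division by $Y_d(z)A_s(z-1)h_s$, the $s$-component of \eqref{qdet} becomes
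\begin{align*}
\frac{\beta(z)\big(\gamma(z)-Y_d(z)\big)}{Y_d(z)A_s(z-1)}=|d|&+\sum_{j=1}^p\frac{\beta(x_j+1)}{A_s'(x_j)(z-1-x_j)}\Big(\frac{\gamma(x_j+1)}{Y_d(x_j+1)}-1\Big)\\
&+\sum_{i=0}^p\frac{\beta(y_i)\gamma(y_i)}{Y_d'(y_i)A_s(y_i-1)(z-y_i)}.
\end{align*}
The left side tends to $|d|$ at infinity, and the right side is its partial fraction expansion. This proves \eqref{qdet}.

The two identities show that $B(z)$ and $\widetilde B(z)$ preserve $\cM$ for nonreal $z$, and hence for all $z$. The same is then true of $R^\alpha(z)$.
\end{proof}

For those $z$ for which $A(z-1)$ is invertible we define
\begin{equation}\label{defD}
D(z)=u^{-1}A(z-1)^{-1}\big(\beta(z)\gamma(z)-R^\alpha(z)B(z)\big).
\end{equation}

\begin{prop}\label{prop:D}
For every $d\in\hPi$,
\begin{equation}\label{DPsi}
D(z)\Psi_d=(z+\sigma+|d|)Y_d(z)\Psi_d+\sum_{i=0}^pY_{d,i}(z)\beta(y_i)\gamma(y_i)\Psi_{d-e_i}.
\end{equation}
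There are regular operators $D_0,\dots,D_p$, of order at most two, such that
$$D(z)=z^{p+2}+(\sigma-|c|)z^{p+1}+D_0z^p+D_1z^{p-1}+\dots+D_p.$$
\end{prop}

\begin{proof}
Formula \eqref{DPsi} follows at once from Lemma \ref{lem:det}. The operator $\Psi^{-1}D(z)\Psi$ has order at most two, so its coefficients can be read off from its values on $v_d$, $uv_d$, $u^2v_d$. By \eqref{DPsi} they are polynomials in $u$ and $z$. The two highest terms in $z$ are also read off from \eqref{DPsi}.
\end{proof}

From now on $D(z)$ denotes this polynomial, for all $z\in\CC$.

\section{Hypergeometrization}

\noindent For $w\in\CC$ and $r\in\Pi$ let
\begin{equation}\label{defQ}
Q_{w,r}(z)=(z-w)(z+w+|r|+\sigma)A_r(z).
\end{equation}
The coefficient of $z^{p+1}$ in $Q_{w,r}$ is $\sigma-|c|$. If $q_0$ is the coefficient of $z^p$ in $Q_{0,0}$, then the coefficient of $z^p$ in $Q_{w,r}$ is $q_0+\lambda(w,r)$, where
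$$\lambda(w,r)=-w(w+|r|+\sigma)-\sum_{j=1}^pr_j(c_j+\sigma)-\sum_{1\le i\le j\le p}r_ir_j.$$

\begin{prop}\label{prop:hyp}
We have
$$\Psi^{-1}(D_0-q_0)\Psi=u(1-u)\frac{d^2}{du^2}+(C-uU)\frac d{du}-V,$$
where, for $d\in\Pi$,
\begin{gather*}
Cv_d=(n+2|d|)v_d-\sum_{i:\,d_i<\ell_i}\frac{v_{d+e_i}}{A_d'(y_i)},\qquad Uv_d=(\sigma+1+|d|)v_d,\\
Vv_d=-\lambda(0,d)v_d-\sum_{i:\,d_i>0}\frac{\beta(y_i)\gamma(y_i)}{y_iA_d'(y_i)}\,v_{d-e_i},
\end{gather*}
with $1\le i\le p$ in both sums.
\end{prop}

\begin{proof}
Let $B_0(z)$ and $\widetilde B_0(z)$ be the matrices left when the terms containing $\vartheta$ are removed from $B(z)$ and $\widetilde B(z)$. Modulo operators of order zero, \eqref{defD} gives
\begin{align*}
D(z)\equiv(u^{-1}-1)A(z)\vartheta^2&+u^{-1}\big(A(z-1)^{-1}\widetilde B_0(z)A(z)-B_0(z)\big)\vartheta\\
&+\big(B_0(z)-(z+\sigma)A(z)\big)\vartheta.
\end{align*}
As $z\to\infty$, up to errors $O(z^{p-1})$ we have
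$$B_0(z)\sim\gamma(z),\qquad A(z-1)^{-1}\widetilde B_0(z)A(z)\sim\beta(z)+pz^p\sim\gamma(z)+(n-1)z^p.$$
Let $N=\diag(|s|)_{s\in\Pi}$. Taking the coefficient of $z^p$ we find
$$D_0\equiv u(1-u)\frac{d^2}{du^2}+\big(n-u(\sigma+1-N)\big)\frac d{du}.$$
Hence, for a scalar function $f$ and $d\in\Pi$,
$$D_0(f\Psi_d)=u(1-u)f''\Psi_d+f'\big(2(1-u)|d|+n-u(\sigma+1-N)\big)\Psi_d+fD_0\Psi_d.$$
The coefficient of $z^{p-1}$ in \eqref{uA} gives $uN\Psi_d=u|d|\Psi_d-\sum_i\Psi_{d+e_i}/A_d'(y_i)$, which yields $C$ and $U$. For $d\in\Pi$ we have $Y_d(z)=zA_d(z)$ and $(z+\sigma+|d|)Y_d(z)=Q_{0,d}(z)$. So the coefficient of $z^p$ in \eqref{DPsi} yields $V$.
\end{proof}

\section{The eigenfunctions of $D(z)$}

\noindent For any tuple $y$ let $\Delta(y)=\prod_{i<j}(y_i-y_j)$. By \eqref{pos} the numbers
$$\nu_d=\frac{\Delta(y_0,\dots,y_p)}{\Delta(c_0,\dots,c_p)\,[\beta^+]_d\,[\gamma^+]_d},\qquad d\in\hPi,$$
are well defined and nonzero. For $w\in\CC$ and $r\in\Pi$ we put
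\begin{equation}\label{defH}
H_{w,r}=H^\alpha_{w,r}=\sum_{d\in\hPi}\nu_d\,[Q_{w,r}]_d\,\Psi_d\in\widehat\cM,\qquad F_{w,r}=\Psi^{-1}H_{w,r}.
\end{equation}

\begin{thm}\label{thm:eig}
\textup{(i)} Up to a scalar, $H_{w,r}$ is the only nonzero $H\in\widehat\cM$ such that $D(z)H=Q_{w,r}(z)H$ for all $z$.

\textup{(ii)} Let $w\in\NN_0$, and assume that $\alpha+w+|r|\ge0$ or $\alpha>-1$. Then $F_{w,r}$ is a polynomial of degree $w$. Its leading coefficient is a combination of the $v_d$ with $d_j\le r_j$ for all $j$, in which $v_r$ has a nonzero coefficient.
\end{thm}

\begin{proof}
If $d,d+e_i\in\hPi$, then $\nu_{d+e_i}\beta(y_i+1)\gamma(y_i+1)Y_{d+e_i,i}=\nu_dY_{d,i}$. Write $H=\sum\nu_df_d\Psi_d$, with $f_d=0$ outside $\hPi$. By \eqref{DPsi}, the coefficient of $\nu_d\Psi_d$ in $D(z)H$ is
$$(z+\sigma+|d|)Y_d(z)f_d+\sum_{i=0}^pY_{d,i}(z)f_{d+e_i}.$$
On the other hand, every polynomial $Q=z^{p+2}+(\sigma-|c|)z^{p+1}+\cdots$ satisfies
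\begin{equation}\label{lagr}
Q(z)=(z+\sigma-|c|+|y|)Y_d(z)+\sum_{i=0}^pY_{d,i}(z)Q(y_i),
\end{equation}
and $|y|-|c|=|d|$. So the eigenvalue equation is equivalent to $f_{d+e_i}=Q_{w,r}(y_i)f_d$ for all $d\in\hPi$ and all $i$. Since $[Q_{w,r}]_d$ vanishes outside $\hPi$, the solutions are $f_d=f_0[Q_{w,r}]_d$. This proves (i).

In (ii), only terms with $d_0\le w$ and $d_j\le r_j$ occur in \eqref{defH}. By Lemma \ref{lem:basis} it is enough to check that $[Q_{w,r}]_{(w,r)}\ne0$. If $w+|r|=0$ this product is empty. Otherwise $\alpha+w+|r|\ge0$ under either hypothesis, so the root $-w-|r|-\sigma$ is at most $b_0-1<c_p$. Hence no root of $Q_{w,r}$ is among the points at which it is evaluated.
\end{proof}

The two factors in \eqref{defD} act as ladder operators.

\begin{prop}\label{prop:ladder}
Let $r_j\ge1$ and $\zeta=c_j+r_j$. Then $\beta(\zeta)\gamma(\zeta)\ne0$, and for all $w\in\CC$
$$B(\zeta)H^\alpha_{w,r}=\gamma(\zeta)H^{\alpha+1}_{w,r-e_j},\qquad R^\alpha(\zeta)H^{\alpha+1}_{w,r-e_j}=\beta(\zeta)H^\alpha_{w,r}.$$
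\end{prop}

\begin{proof}
Replacing $(\alpha,r)$ by $(\alpha+1,r-e_j)$ moves the root $\zeta$ of \eqref{defQ} to $\zeta-1$ and fixes the other roots. Neither $\nu_d$ nor $\Psi_d$ depends on $\alpha$. So the first identity follows from \eqref{B} and from \eqref{shift} with $x=\zeta$. The relation $uA(z-1)D(z)=\beta(z)\gamma(z)-R^\alpha(z)B(z)$ holds for all $z$, and $D(\zeta)H^\alpha_{w,r}=0$. Hence $R^\alpha(\zeta)B(\zeta)H^\alpha_{w,r}=\beta(\zeta)\gamma(\zeta)H^\alpha_{w,r}$. Together with \eqref{pos} this gives the second identity.
\end{proof}

\begin{cor}\label{cor:darboux}
We have
\begin{equation}\label{r0}
(H_{w,0})_s=\prod_{j=1}^p\frac{(\vartheta+1-b_j)_{\ell_j-s_j}}{(1-b_j)_{\ell_j-s_j}}\ {}_2F_1(-w,w+\sigma;n+\ell;u).
\end{equation}
For each $r\in\Pi$ there is a column $\mathcal U_r$ of scalar differential operators, independent of $w$, such that $H_{w,r}=\mathcal U_r\,{}_2F_1(-w,w+|r|+\sigma;n+\ell;u)$.
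\end{cor}

\begin{proof}
For $r=0$ only the indices $d=(k,0,\dots,0)$ contribute to \eqref{defH}. The coefficient of $u^k$ in the $s$-component simplifies to
$$\frac{(-w)_k(w+\sigma)_k}{k!\,(n+\ell)_k}\prod_{j=1}^p\frac{(-x_j)_k}{(1-b_j)_k}.$$
Since $-x_j=1-b_j+\ell_j-s_j$, this is \eqref{r0}. To obtain $\mathcal U_r$, use \eqref{r0} with $\alpha+|r|$ in place of $\alpha$, and then apply the second identity of Proposition \ref{prop:ladder} $|r|$ times.
\end{proof}

This is an explicit Darboux transformation of classical Jacobi polynomials, of the kind studied in general by Casper and Yakimov \cite{CY}.

\section{The multi-step spherical functions}

\noindent In this section the parameters come from a $K$-type $\kk$, and $\alpha=m$. We identify \eqref{defH} with a matrix coefficient by combining a Gauss decomposition with the Gelfand--Tsetlin formulas. This way of writing matrix coefficients as finite sums is due to Gelfand and Graev \cite{GG}; see also \cite{VK}.

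\begin{thm}\label{thm:sph}
Let $\kk$ be any $K$-type and let $(w,r)\in S$. For $|\theta|<\pi/2$, the operator $\Phi^{\mm(w,r),\kk}(a(\theta))$ acts on $V_{\ttt(s)}$ as the scalar
$$(\cos\theta)^{m+\ell-|s|}\big(\Psi(u)F_{w,r}(u)\big)_s,\qquad u=\sin^2\theta.$$
The function $F_{w,r}$, given by \eqref{defH}, is a polynomial of degree $w$ and satisfies
$$u(1-u)F''+(C-uU)F'-VF=\lambda(w,r)F.$$
Up to a scalar it is the only power series with $\Psi^{-1}D(z)\Psi F=Q_{w,r}(z)F$ for all $z$.
\end{thm}

\begin{proof}
In view of Proposition \ref{prop:hyp} and Theorem \ref{thm:eig}, only the first assertion needs proof. By \cite[Theorem 2.3]{M1}, $V_\mm$ has a weight basis $(\xi_\Lambda)$ indexed by the Gelfand--Tsetlin patterns $\Lambda=(\lambda_{ki})$ and adapted to the chain of subgroups $\U(k)$. With $l_{ki}=\lambda_{ki}-i+1$, it satisfies
\begin{align*}
E_{n,n+1}\xi_\Lambda&=-\sum_{i=1}^n\frac{\prod_{j=1}^{n+1}(l_{ni}-l_{n+1,j})}{\prod_{j\ne i}(l_{ni}-l_{nj})}\,\xi_{\Lambda+\delta_{ni}},\\
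E_{n+1,n}\xi_\Lambda&=\sum_{i=1}^n\frac{\prod_{j=1}^{n-1}(l_{ni}-l_{n-1,j})}{\prod_{j\ne i}(l_{ni}-l_{nj})}\,\xi_{\Lambda-\delta_{ni}}.
\end{align*}
Here $\Lambda\pm\delta_{ni}$ has $\lambda_{ni}\pm1$ in place of $\lambda_{ni}$, and arrays which are not patterns give zero.

Let rows $n+1$ and $n-1$ be $\mm(w,r)$ and $\ttt(s)$, and fix the lower rows. The admissible $n$-th rows which are entrywise at least $\kk$ arise by adding $d_j$ to $k_{n_j+1}$ for $0\le j\le p$, where
\begin{equation}\label{range}
0\le d_0\le w,\qquad 0\le d_j\le\min(r_j,s_j)\quad(1\le j\le p).
\end{equation}
Call the corresponding vectors $\xi_d$. Put $b_{p+1}=b_0$, and let $Z$ be the set of integers in the intervals $[b_{j+1},c_j-1]$, $0\le j\le p$. After subtracting $k_1$ from every $l_{ki}$, the three rows become the following sets:
\begin{itemize}
\item row $n+1$ is $Z$ together with the roots of $Q=Q_{w,r}$;
\item row $n$ is $Z\cup\{y_0,\dots,y_p\}$;
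\item row $n-1$ is the translate by $1$ of $Z\cup\{x_1,\dots,x_p\}$.
\end{itemize}
By telescoping,
\begin{equation}\label{tele}
\prod_{\zeta\in Z}\frac{z-1-\zeta}{z-\zeta}=\frac{\gamma(z)}{\beta(z)}.
\end{equation}
Therefore
\begin{align*}
E_{n,n+1}\xi_d&=-\sum_i\frac{Q(y_i)}{Y_d'(y_i)}\xi_{d+e_i},\\
E_{n+1,n}\xi_d&=\sum_{i:\,d_i>0}\frac{A_s(y_i-1)\gamma(y_i)}{\beta(y_i)Y_d'(y_i)}\xi_{d-e_i}+\cdots.
\end{align*}
In the omitted vectors some entry of row $n$ is smaller than the corresponding entry of $\kk$. No power of $E_{n+1,n}$ leads from them to $\xi_0$.

We claim that the coefficient of $\xi_d$ in $\exp(E_{n,n+1})\xi_0$, and the coefficient of $\xi_0$ in $\exp(E_{n+1,n})\xi_d$, are respectively
\begin{equation}\label{exp}
\frac{(-1)^{|d|}[Q]_d\,\Delta(y)}{[\gamma^+]_d\,\Delta(c)}\qquad\text{and}\qquad\frac{[A_s]_d}{[\beta^+]_d}.
\end{equation}
We use induction on $|d|$, splitting off one factor from the $|d|$-th power of the operator. In both cases we find that $|d|$ times the coefficient equals the asserted value multiplied by $\sum_i\gamma(y_i)/Y_d'(y_i)$. This sum is the coefficient of $z^p$ in $\gamma-Y_d$, which is $|d|$. The claim follows.

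Finally,
$$a(\theta)=\exp(-\tan\theta\,E_{n+1,n})\,(\cos\theta)^{E_{nn}-E_{n+1,n+1}}\exp(\tan\theta\,E_{n,n+1}),$$
and $E_{nn}-E_{n+1,n+1}$ acts on $\xi_d$ as $m+\ell-|s|+2|d|$. By \eqref{exp}, the coefficient of $\xi_0$ in $a(\theta)\xi_0$ is
$$(\cos\theta)^{m+\ell-|s|}\sum_d\nu_d[Q]_d[A_s]_d\,u^{|d|},$$
with $d$ restricted by \eqref{range}. All other terms of \eqref{defH} vanish in the $s$-component, so the sum is $H_{w,r}(u)_s$.
\end{proof}

\begin{remark}\label{rem:onestep}
Let $p=1$ and $g_0=k$. Then $\lambda(w,r)$ is the first eigenvalue of \cite{PT}. If $\mu(w,r)$ is the second one, a direct expansion gives
$$Q_{w,r}(z)=Q_{0,0}(z)+(z-m+k)\lambda(w,r)+\mu(w,r).$$
Thus $D(z)$ combines the two operators $D$ and $E$ of that paper. The vector $F_{w,r}(0)$, characterized there as an eigenvector of a matrix $M(\lambda)$, is computed here by \eqref{defH} and \eqref{uA}.
\end{remark}

\section{Matrix orthogonal polynomials}\label{sec:mop}

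\noindent We return to real parameters $g_j>0$ and assume that $\alpha>-1$. By \eqref{pos} the numbers
$$\omega_s=\frac{\Delta(x_1,\dots,x_p)}{\Delta(c_1,\dots,c_p)}\,\frac{[\beta^+]_s}{[\gamma^+]_s},\qquad s\in\Pi,$$
are positive. Hence
\begin{equation}\label{W}
W(u)=u^{n-1}\,\Psi(u)^*\diag\big(\omega_s(1-u)^{\alpha+\ell-|s|}\big)_{s\in\Pi}\,\Psi(u)
\end{equation}
is positive definite on $(0,1)$ and has finite moments. Its size is $\prod_j(\ell_j+1)$. We put $\langle F_1,F_2\rangle=\int_0^1F_2^*WF_1\,du$, and we list the roots of $Q_{w,r}$ as
$$\zz(w,r)=(w,c_1+r_1,\dots,c_p+r_p,-w-|r|-\sigma).$$

\begin{thm}\label{thm:orth}
The polynomials $F_{w,r}$, $(w,r)\in\NN_0\times\Pi$, are pairwise orthogonal, and
\begin{equation}\label{norm}
\frac{\|F_{0,0}\|^2}{\|F_{w,r}\|^2}=\frac{\Delta(\zz(w,r))}{\Delta(\zz(0,0))}\,\frac{[\beta^+]_{(w,r)}}{[\gamma^+]_{(w,r)}}\prod_{k=0}^{w+|r|-1}\frac{\gamma(-\sigma-k)}{\beta(-\sigma-k)}.
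\end{equation}
Here the factor $\gamma(-\sigma)$, common to numerator and denominator, is to be cancelled. The matrices $P_w$ with columns $F_{w,r}$, $r\in\Pi$, form a sequence of matrix orthogonal polynomials for $W$: the degree of $P_w$ is $w$, and its leading coefficient is triangular and nonsingular.
\end{thm}

\begin{proof}
Suppose first that the parameters come from a $K$-type with $m\ge0$. Weyl's dimension formula and \eqref{tele} show that $\omega_s=\dim V_{\ttt(s)}/\dim V_{\ttt(0)}$. They also show that the right side of \eqref{norm} is $\dim V_{\mm(w,r)}/\dim V_{\mm(0,0)}$. The image of the Haar measure of $G$ under $g\mapsto u=1-|g_{n+1,n+1}|^2$ is $nu^{n-1}du$. So by Theorem \ref{thm:sph}, $\langle F_{w,r},F_{w',r'}\rangle$ is a fixed multiple of
$$\int_G\tr\big(\Phi^{\mm(w,r),\kk}(g)\,\Phi^{\mm(w',r'),\kk}(g)^*\big)\,dg=\delta_{ww'}\delta_{rr'}\frac{(\dim V_\kk)^2}{\dim V_{\mm(w,r)}},$$
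where we used Schur's relations. This proves the orthogonality and \eqref{norm} for such parameters.

Now fix the $\ell_j$ and $w,r,w',r'$. The quotient of $\langle F_{w,r},F_{w',r'}\rangle$ by $\int_0^1u^{n-1}(1-u)^\alpha du$ is a rational function of $(g_0,\dots,g_p,\alpha)$, without poles in the region $g_j>0$, $\alpha>-1$. The parameters coming from $K$-types with $m\ge0$ are Zariski dense. Hence both assertions hold in the whole region. The statement on $P_w$ follows from Theorem \ref{thm:eig}(ii).
\end{proof}

\section{The algebra $\cD(W)$}\label{sec:alg}

\noindent The algebra $\cD(W)$ consists of the differential operators $D$ for which there are constant matrices $\Lambda_w$ with $DP_w=P_w\Lambda_w$ for all $w\ge0$. Our operators act on columns; transposition gives the convention of \cite{PT,GT}. Complete descriptions of this algebra are known for several weights of size two, see \cite{T,Z,BP}. Its generic structure is studied in \cite{CY}.

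Gr\"unbaum and de la Iglesia \cite{GI} explored two cases of \eqref{W} by computer, in the variable $1-u$ and with the columns of $\Psi$ rescaled. For $p=1$, $\ell=2$ they conjectured that $\cD(W)$ is commutative and generated by two operators of order two. For $p=2$, $\ell_1=\ell_2=1$ their evidence pointed to a noncommutative algebra with five generators.

Until Theorem \ref{thm:alg} is proved, $\alpha$ may be any real number. We call a differential operator $D$ \emph{admissible} if the coefficients of $\Psi^{-1}D\Psi$ are formal power series in $u$. Let $\cE_w$ be the span of the $H_{w,r}$, $r\in\Pi$. We denote by $\cD$ the algebra of admissible operators which preserve $\cE_w$ for all large integers $w$, and by $\cA$ its subalgebra generated by $1,D_0,\dots,D_p$.

\subsection{The commutative part}
Let $\cA^\flat$ be the algebra of functions of $(w,r)\in\CC\times\Pi$ generated by the functions $Q(z):(w,r)\mapsto Q_{w,r}(z)$, $z\in\CC$. We have
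\begin{equation}\label{eta}
Q_{w,r}(z)=\big(z(z+|r|+\sigma)+\eta\big)A_r(z),\qquad \eta=-w(w+|r|+\sigma).
\end{equation}
So for fixed $r$ each $f\in\cA^\flat$ is a polynomial in $\eta$. We let $\deg f$ be the largest of the degrees of these polynomials. For $J\subset\{1,\dots,p\}$ and $\rho\in\Pi_J=\prod_{j\in J}\{0,\dots,\ell_j\}$ we put
$$\chi_\rho=\prod_{j\in J}\ \prod_{z\in\Sigma_j\setminus\{c_j+\rho_j\}}Q(z).$$
This function vanishes unless $r_J=\rho$, where $r_J=(r_j)_{j\in J}$.

\begin{lem}\label{lem:ideal}
For $1\le j\le p$ choose any enumeration $z_{j,0},\dots,z_{j,\ell_j}$ of $\Sigma_j$, and let $z_{0,k}=k$. Put $f_d=\prod_{i=0}^p\prod_{k<d_i}Q(z_{i,k})$.

\textup{(i)} The $f_d$, $d\in\hPi$, are a basis of $\cA^\flat$, and $\deg\sum t_df_d=\max\{|d|:t_d\ne0\}$.

\textup{(ii)} The elements of $\cA^\flat$ which vanish whenever $r_J\ne\rho$ form the ideal $\chi_\rho\cA^\flat$. If $z_{j,\ell_j}=c_j+\rho_j$ for $j\in J$, then the $f_d$ with $d_j=\ell_j$ for all $j\in J$ are a basis of this ideal.
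\end{lem}

\begin{proof}
Apply \eqref{lagr} with the nodes $z_{0,d_0},\dots,z_{p,d_p}$. It expresses $Q(z)f_d$ as a linear combination of $f_d$ and the $f_{d+e_i}$. If $d_i=\ell_i$, then $f_{d+e_i}=0$, because $\prod_{z\in\Sigma_i}Q(z)=0$. Hence the $f_d$ span $\cA^\flat$.

Let $f=\sum t_df_d$ with some $t_d\neq0$. Among the $d$ with $t_d\ne0$ and $|d|$ maximal, choose one with $d_0$ maximal. Define $r$ by $c_j+r_j=z_{j,d_j}$. Then $f_{d'}(\cdot,r)=0$ unless $d'_j\le d_j$ for all $j\ge1$. If moreover $t_{d'}\ne0$ and $|d'|=|d|$, the choice of $d$ forces $d'=d$. By \eqref{eta}, $f_d(\cdot,r)$ has degree exactly $|d|$ in $\eta$, and therefore so has $f(\cdot,r)$. This proves (i).

For (ii) we use an enumeration with $z_{j,\ell_j}=c_j+\rho_j$ for $j\in J$. The $f_d$ with $d_j=\ell_j$ for all $j\in J$ are multiples of $\chi_\rho$. By the preceding paragraph, a nontrivial combination of the other $f_d$ is nonzero for some $r$ with $r_J\ne\rho$. Both assertions follow.
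\end{proof}

\begin{lem}\label{lem:coef}
Let $D$ be admissible and $e\in\hPi$. The coefficient of $\Psi_e$ in $DH_{w,r}$, as a function of $(w,r)$, belongs to $\cA^\flat$. If $DH_{w,r}=0$ for all $r$ and all large integers $w$, then $D=0$.
\end{lem}

\begin{proof}
Let $D_{ed}$ be the coefficient of $\Psi_e$ in $D\Psi_d$. It is zero for large $|d|$, since $D$ lowers the order of vanishing at $u=0$ by a bounded amount. So the function in question is the finite sum $\sum_d\nu_dD_{ed}[Q_{w,r}]_d$, which lies in $\cA^\flat$. If it vanishes for all large integers $w$, it vanishes identically. The functions $[Q_{w,r}]_d$ are the $f_d$ for the increasing enumerations, so in that case all $D_{ed}$ are zero.
\end{proof}

\begin{prop}\label{prop:A}
The map which assigns to an operator its eigenvalue on $H_{w,r}$ is an isomorphism $\cA\to\cA^\flat$. The algebra $\cA$ is the commutative algebra with generators $D_0,\dots,D_p$ and defining relations
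$$\prod_{z\in\Sigma_j}D(z)=0,\qquad 1\le j\le p.$$
\end{prop}

\begin{proof}
The first assertion follows from Theorem \ref{thm:eig} and Lemma \ref{lem:coef}. The proof that the $f_d$ span $\cA^\flat$ used only commutativity and the stated relations. Since the $f_d$ are linearly independent, no further relations are needed.
\end{proof}

We identify $\cA$ with $\cA^\flat$ from now on.

\subsection{The full algebra}

\begin{defn}
A \emph{move} is a triple $\tau=(J,\rho,\rho')$, where $J\subset\{1,\dots,p\}$ and $\rho,\rho'\in\Pi_J$ satisfy $|\rho|=|\rho'|$ and $\rho_j\ne\rho'_j$ for all $j\in J$. The empty move $J=\emptyset$ is allowed. If $r\in\Pi$ and $r_J=\rho$, then $\tau r$ is obtained from $r$ by replacing $\rho$ with $\rho'$.
\end{defn}

If $|r|=|r'|$, then $r'=\tau r$ for exactly one move $\tau$. A nonempty move involves at least two indices.

To each move we attach an operator $D_\tau$, as follows. First apply $\chi_\rho\in\cA$. Then lower the coordinates with $\rho'_j<\rho_j$, one unit at a time, with the operators $\gamma(\zeta)^{-1}B(\zeta)$ of Proposition \ref{prop:ladder}. Finally raise the coordinates with $\rho'_j>\rho_j$ with the corresponding operators $\beta(\zeta)^{-1}R^{\alpha+i}(\zeta)$. Since $|\rho|=|\rho'|$, the parameter $\alpha$ returns to its initial value. All factors are regular, and they depend neither on $w$ nor on the coordinates of $r$ outside $J$. Thus $D_\tau$ is a regular differential operator, and for all $w\in\CC$
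\begin{equation}\label{Dtau}
D_\tau H_{w,r}=\begin{cases}\chi_\rho(w,r)\,H_{w,\tau r}&\text{if } r_J=\rho,\\ 0&\text{otherwise.}\end{cases}
\end{equation}
For the empty move $D_\tau=1$.

\begin{thm}\label{thm:alg}
For all $g_0,\dots,g_p>0$ and all real $\alpha$,
$$\cD=\bigoplus_\tau D_\tau\,\cA,$$
where $\tau$ runs over the moves. If $\alpha>-1$, then $\cD(W)=\Psi^{-1}\cD\,\Psi$.
\end{thm}

\begin{proof}
By \eqref{Dtau} the right side is contained in $\cD$. For large $w$ the polynomials $Q_{w,r}$, $r\in\Pi$, are distinct, so the $H_{w,r}$ are linearly independent. By Lemma \ref{lem:coef} the sum is therefore direct. Now let $D\in\cD$, and for large integers $w$ write
\begin{equation}\label{Lambda}
DH_{w,r}=\sum_{r'\in\Pi}\Lambda_{r'r}(w)H_{w,r'}.
\end{equation}

\smallskip\noindent\emph{Step 1: $\Lambda_{r'r}=0$ unless $|r'|=|r|$.}
The coefficients of $H_{w,r}$ and of $DH_{w,r}$ are polynomials in $w$. By Cramer's rule $\Lambda_{r'r}(w)$ is given, for large $w$, by a rational function. Hence \eqref{Lambda} holds in $\widehat\cM$ for all but finitely many $w\in\CC$. Fix $r$ and put $w^*=-w-|r|-\sigma$. Since $Q_{w^*,r}=Q_{w,r}$, we have $H_{w^*,r}=H_{w,r}$, and so
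$$\sum_{r'}\Lambda_{r'r}(w)H_{w,r'}=\sum_{r''}\Lambda_{r''r}(w^*)H_{w^*,r''}.$$
Take $w$ in the upper half plane. The real roots of $Q_{w,r'}$ determine $r'$, and those of $Q_{w^*,r''}$ determine $r''$. The roots of these two polynomials in the upper half plane are $w$ and $w+|r|-|r''|$ respectively. Thus if $|r'|\ne|r|$, the eigenvalue $Q_{w,r'}$ belongs to only one term of the displayed relation. Joint eigenvectors with different eigenvalues are independent, so $\Lambda_{r'r}(w)=0$.

\smallskip\noindent\emph{Step 2: separation of the moves.}
For $\rho\in\Pi_J$ let $G_\rho(z)=\prod_{j\in J}(z-c_j-\rho_j)$. Given a move $\tau$, consider the pairs $(\widetilde Q,Q)$ of monic polynomials of degree $p+2$ with $G_\rho\widetilde Q=G_{\rho'}Q$. They form an affine space $L_\tau$, which contains all pairs $(Q_{w,\tau r},Q_{w,r})$. On $L_\tau$ the quotient $\widetilde Q/Q$ equals $G_{\rho'}/G_\rho$. This fraction is in lowest terms, and it determines $\tau$ because the strings are disjoint. Hence the spaces $L_\tau$ are pairwise disjoint.

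Two disjoint affine subspaces admit an affine function equal to $1$ on the first and to $0$ on the second. Multiplying such functions, we obtain a polynomial $\sum_i\varphi_i(\widetilde Q)\psi_i(Q)$ in the coefficients of $\widetilde Q$ and $Q$ which is $1$ on $L_\tau$ and $0$ on every other $L_{\tau'}$. Regard $\varphi_i$ and $\psi_i$ as elements of $\cA$, and put
$$D^{(\tau)}=\sum_i\varphi_i\,D\,\psi_i\in\cD.$$
The matrix of $D^{(\tau)}$ has the entries $\Lambda_{\tau r,r}(w)$, $r_J=\rho$, and zeros elsewhere. By Step 1 and Lemma \ref{lem:coef}, $D=\sum_\tau D^{(\tau)}$.

\smallskip\noindent\emph{Step 3: a single move.}
Let $f(w,r)$ be the coefficient of $\Psi_0$ in $D^{(\tau)}H_{w,r}$. By Lemma \ref{lem:coef}, $f\in\cA$. The coefficient of $\Psi_0$ in every $H_{w,r'}$ is $1$. Hence $f(w,r)=\Lambda_{\tau r,r}(w)$ if $r_J=\rho$, and $f(w,r)=0$ otherwise. By Lemma \ref{lem:ideal}(ii), $f=\chi_\rho f_1$ with $f_1\in\cA$. Now \eqref{Dtau} and Lemma \ref{lem:coef} give $D^{(\tau)}=D_\tau f_1$. This proves the first assertion.

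\smallskip
Let $\alpha>-1$. An element of $\cD(W)$ preserves $\CC^\Pi[u]$, so it has polynomial coefficients and lies in $\Psi^{-1}\cD\,\Psi$. Conversely, the $D_\tau$ and the elements of $\cA$ are regular and preserve $\cE_w$ for every $w\ge0$.
\end{proof}

\subsection{The order of the operators}
Let $\alpha>-1$, and identify $\cD$ with $\cD(W)$. Let $\cD_k$ be the subspace of operators of order at most $k$, with $\cD_k=0$ for $k<0$. We use two results of Gr\"unbaum and Tirao \cite[Sections 2 and 4]{GT}:
\begin{enumerate}
\item[(a)] the eigenvalue of $D\in\cD(W)$ on the monic orthogonal polynomial of degree $w$ is a matrix polynomial in $w$ of degree at most $\ord D$;
\item[(b)] each $D\in\cD(W)$ has an adjoint $D^\dagger\in\cD(W)$ with respect to $\langle\cdot,\cdot\rangle$.
\end{enumerate}

\begin{thm}\label{thm:order}
Every nonzero element of $\cD(W)$ has even order, and $\ord D_\tau=2\sum_{j\in J}\ell_j$. Moreover
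\begin{equation}\label{hilbert}
\sum_{k\ge0}\dim(\cD_{2k}/\cD_{2k-2})\,q^k=\frac1{1-q}\sum_{\tau=(J,\rho,\rho')}\ \prod_{j\in J}q^{\ell_j}\prod_{j\notin J}(1+q+\dots+q^{\ell_j}).
\end{equation}
\end{thm}

\begin{proof}
Let $0\ne D\in\cD(W)$. By Theorem \ref{thm:alg} the entries $\Lambda_{r'r}$ in \eqref{Lambda} are polynomials in $\eta$. Let $\delta$ be their largest degree. By Lemma \ref{lem:ideal}, all the assertions follow once we show that $\ord D=2\delta$.

Integration by parts against polynomials divisible by a high power of $u(1-u)$ shows that $D^\dagger$ is the formal adjoint of $D$ with respect to $W$. If $T(u)$ is the leading coefficient of $D$, then $D^\dagger D$ has leading coefficient $\pm W^{-1}T^*WT\ne0$. So $\ord D^\dagger D=2\ord D$.

The trace of $D^\dagger D$ on $\cE_w$ is
$$\sum_{|r|=|r'|}|\Lambda_{r'r}(w)|^2\,\frac{\|F_{w,r'}\|^2}{\|F_{w,r}\|^2}.$$
By \eqref{norm}, each quotient of norms is a constant multiple of $\Delta(\zz(w,r))/\Delta(\zz(w,r'))$, so it has a finite positive limit as $w\to\infty$. The trace therefore grows exactly like $w^{4\delta}$. By (a), $2\ord D\ge4\delta$.

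For the opposite inequality we may assume that $D\in D_\tau\cA$. Since $r\mapsto\tau r$ is injective, $D^\dagger D$ is diagonal in the basis $(F_{w,r})$. By Theorem \ref{thm:alg} it belongs to $\cA$. Its eigenvalues are $O(w^{4\delta})$, so its degree is at most $2\delta$. By Lemma \ref{lem:ideal}(i) it is a combination of products of at most $2\delta$ operators $D(z)$. Hence $2\ord D\le4\delta$.
\end{proof}

\begin{cor}\label{cor:final}
Let $g_0,\dots,g_p>0$ and $\alpha>-1$.

\textup{(i)} The space $\cD_2$ has basis $1,D_0,\dots,D_p$, and $\cD_0=\CC$. In particular no constant change of basis makes $W$ block diagonal.

\textup{(ii)} The algebra $\cD(W)$ is commutative if and only if $p\le1$.

\textup{(iii)} If $p=1$, then $\cD(W)$ is generated by $D_0$ and $D_1$, and
$$\cD(W)\simeq\CC[X_0,X_1]\Big/\Big(\prod_{z\in\Sigma_1}\big(z^3+(\sigma-c_1)z^2+zX_0+X_1\big)\Big).$$
Moreover $\dim\cD_{2k}/\cD_{2k-2}=\min(k,\ell)+1$.

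\textup{(iv)} If $p=2$ and $\ell_1=\ell_2=1$, then $\cD(W)$ is generated by three operators of order two and two of order four. The dimensions of $\cD_{2k}/\cD_{2k-2}$ are $1,3,6,6,6,\dots$.
\end{cor}

\begin{proof}
Nonempty moves contribute only operators of order at least four, so the description of $\cD_0$ and $\cD_2$ follows from Lemma \ref{lem:ideal}(i). A block decomposition of $W$ would give a nontrivial projection in $\cD_0$. This proves (i).

Nonempty moves exist exactly when $p\ge2$. For such a move $Q_{w,\tau r}\ne Q_{w,r}$, so $D_\tau$ does not commute with $\cA$. This gives (ii). Part (iii) follows from Proposition \ref{prop:A} and \eqref{hilbert}. In (iv) there are two nonempty moves, and the series \eqref{hilbert} is $(1+2q+3q^2)/(1-q)$.
\end{proof}

For $\ell=2$, part (iii) proves the one-step conjecture of \cite{GI}. It also accounts for their table $1,2,3,3,\dots$ and for their relation, a product of three linear factors. Part (iv) confirms that five operators generate the algebra in their two-step example.

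\subsection{$K$-types with negative entries}
The first assertion of Theorem \ref{thm:alg} holds for every $\alpha$, and $(w,r)\in S$ for all $r$ once $w$ is large. Thus we obtain the following result without any condition on $m$.

\begin{cor}\label{cor:diag}
For every $K$-type $\kk$, the admissible operators which have all the $H_{w,r}$, $(w,r)\in S$, as eigenfunctions are exactly the polynomials in $D_0,\dots,D_p$.
\end{cor}

The operators $D_0,\dots,D_p$ are defined for real values of the parameters. So for the pair $(\SU(n+1),\U(n))$ this answers the questions of \cite{vPR2} recalled in Section 1.

When $m<0$ the function \eqref{W} no longer has finite moments. Heckman and van Pruijssen \cite{HvP} obtain matrix orthogonal polynomials for every $\kk$ by grouping the spherical functions according to the degree $\min(w,\,w+|r|+m)$. If $k_n\ge0$, this is our grouping. If $k_1\le0$, it becomes ours on passing to the dual representations, so Theorems \ref{thm:alg} and \ref{thm:order} apply. For all the remaining $K$-types the conclusion of Theorem \ref{thm:alg} fails for their grouping.

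\begin{prop}\label{prop:mixed}
Let $k_n<0<k_1$. The algebra of differential operators which preserve the span of the functions $H_{w,r}$, $(w,r)\in S$, of each degree in the sense of \cite{HvP} is strictly larger than $\cD$. It is noncommutative, even if $p=1$.
\end{prop}

\begin{proof}
This algebra contains $\cD$, whose elements preserve both $w$ and $|r|$. Since $-\ell<m<0$, there are $r,r'\in\Pi$ with $|r|=1-m$ and $|r'|=-1-m$. Then $H_{w,r}$ and $H_{w+1,r'}$ both have degree $w$.

Apply first $\chi_{r'}$, with $J=\{1,\dots,p\}$. Then lower $r'$ to $0$ by Proposition \ref{prop:ladder}, and take the component $s=(\ell_1,\dots,\ell_p)$. By \eqref{r0}, this sends $H_{w+1,r'}$ to a multiple of ${}_2F_1(-w-1,w+1+|r'|+\sigma;n+\ell;u)$. Next apply $(\vartheta+n+\ell)\frac d{du}$, using
$$(\vartheta+c)\tfrac d{du}\,{}_2F_1(a,b;c;u)=ab\,{}_2F_1(a+1,b+1;c;u),$$
and finally apply $\mathcal U_r$ from Corollary \ref{cor:darboux}. The composite operator annihilates every $H_{w,r''}$ with $r''\ne r'$. It maps $H_{w+1,r'}$ to a multiple of $H_{w,r}$, which is nonzero for large $w$. So it preserves degrees, does not lie in $\cD$, and does not commute with $\cA$.
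\end{proof}

We do not determine this larger algebra.

\end{document}
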